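\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newcommand\F{{\mathbb{F}}}
\renewcommand\P{{\mathbb{P}}}
\newcommand\one{{\mathbf{1}}}
\newcommand\Span{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Random matrices: A Short Proof of the Normality Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_n$ be an $n\times n$ matrix of independent uniform signs. We give a
short proof that, for every real $n\times n$ matrix $C$,
$$\P(M_nM_n^T=M_n^TM_n+C)\le 2^{-\binom n2+3n}.$$
This contains the bound $2^{-(0.302+o(1))n^2}$ of Deneanu and Vu, as well as
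Young's sharp estimate for the probability that $M_n$ is normal. The only
tools are bases and dimensions of subspaces of $\F_2^n$.
\end{abstract}

\section{Introduction}

A real square matrix is {\it normal} when it commutes with its transpose. Let
$M_n$ be drawn uniformly from the $n\times n$ matrices with entries $\pm1$,
and let $\nu_n$ be the probability that it is normal. Deneanu and Vu
\cite{DV} raised the following problem.

\begin{question}
How fast does $\nu_n$ tend to zero?
\end{question}

The symmetric matrices alone give
$$\nu_n\ge 2^{-\binom n2},$$
and it was conjectured in \cite{DV} that $\nu_n=2^{-(0.5+o(1))n^2}$. The main
theorem of that paper says that for every real $n\times n$ matrix $C$,
\begin{equation}\label{DVbound}
\P(M_nM_n^T=M_n^TM_n+C)\le 2^{-(0.302+o(1))n^2}.
\end{equation}
Our purpose is to give a simple proof of \eqref{DVbound}. The argument yields
the optimal constant at no extra cost.

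\begin{theorem}\label{main}
For every $n\ge1$ and every real $n\times n$ matrix $C$,
$$\P(M_nM_n^T=M_n^TM_n+C)\le 2^{-\binom n2+3n}.$$
\end{theorem}

The right-hand side is below $2^{-0.302n^2}$ for all $n\ge18$, so
\eqref{DVbound} follows. The case $C=0$ gives $\nu_n=2^{-\binom n2+O(n)}$.

The proof in \cite{DV} reorders the rows and columns to control the ranks of
certain submatrices, derives two estimates from these ranks, and optimizes
over six cases. Ferber, Jain and Zhao \cite{FJZ} improved the constant
slightly by inserting a Hal\'asz-type inequality into that argument. The
closest work to ours is that of Young \cite{Young}, who proved the conjecture
in the form $\nu_n=2^{-\binom n2+O(n)}$. (His theorem is stated for $C=0$, but
his method also applies to general $C$.) Young fixes the positions at which the
matrix differs from its transpose, obtains linear equations over $\F_2$, and
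passes by a duality argument to pairs of commuting symmetric matrices over
$\F_2$. He counts these pairs in the manner of Feit and Fine \cite{FF}. This
takes the rational canonical form, the formulas for the dimension and the order
of a centralizer, the dimension of a space of invariant bilinear forms, and
bounds on the orthogonal group and on the number of similarity classes.

We take from \cite{Young} the idea of reducing to commuting symmetric pairs
$(X,S)$ over $\F_2$. Here the reduction is done by subtracting two solutions,
with no duality. Our main contribution is a direct count of the pairs, which
needs none of the ingredients just listed. We reveal $X$ and $S$ along a basis
$v_1,\dots,v_n$ in which $v_{i+1}=Xv_i$ whenever linear independence allows it.
At such a step $Xv_i$ has at most $2^{n-i}$ values, and commutation forces
$Sv_{i+1}$. At any other step $Sv_{i+1}$ has at most $2^{n-i}$ values, and
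$Xv_i$ is almost forced. Thus each factor $2^{n-i}$ is paid by only one of the
two matrices.

The one difficulty lies in the word ``almost'', because a subspace of $\F_2^n$
can have a large intersection with its orthogonal space. We keep this
intersection small by choosing how to continue the basis when $Xv_i$ is not
available (see Lemma~\ref{basis}). Bases made of chains $v,Xv,X^2v,\dots$ are
the classical Krylov bases. Our choice uses a vector dual to the end of a
chain, a device familiar from short proofs of the Jordan form such as
\cite{Ptak}. No result from the cited papers is needed below.

\section{Preliminaries}

All vectors and matrices in this section are over $\F_2$, and all matrices are
$n\times n$.

\subsection{Notation}

Let $e_1,\dots,e_n$ be the standard basis of $\F_2^n$ and let $u\cdot v:=u^Tv$.
For a subspace $V$, the space
$$V^\perp:=\{u : u\cdot v=0\text{ for all }v\in V\}$$
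has dimension $n-\dim V$. A matrix $X$ is {\it alternating} if it is symmetric
with zero diagonal. In that case $Xv\cdot v=0$ for every $v$, since the
off-diagonal terms cancel in pairs.

\begin{observation}\label{sym}
If two symmetric matrices $Y,Y'$ agree on a subspace $V$, then
$Yu-Y'u\in V^\perp$ for every vector $u$.
\end{observation}

Indeed, $(Y-Y')u\cdot v=u\cdot(Y-Y')v=0$ for all $v\in V$.

\subsection{Basis Lemma}

\begin{definition}\label{def}
To an alternating matrix $X$ we attach a basis $v_1,\dots,v_n$ of $\F_2^n$ as
follows, writing $V_i:=\Span(v_1,\dots,v_i)$ and $V_0:=\{0\}$. Put $v_1:=e_1$.
Given independent $v_1,\dots,v_i$ with $i<n$, let $g_i$ be the
lexicographically first vector such that
$$g_i\in V_{i-1}^\perp\quad\text{and}\quad g_i\cdot v_i=1,$$
and let $v_{i+1}$ be the first vector of the list
$$Xv_i,\ g_i,\ e_1,\dots,e_n$$
that lies outside $V_i$. The set of \emph{breaks} of $X$ is
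$$B(X):=\{0\}\cup\{1\le i\le n : Xv_i\in V_i\}.$$
\end{definition}

Note that $n$ is always a break. Three further properties can be read off from
the definition.

\begin{enumerate}[label=(\alph*)]
\item\label{pa} The vectors $v_1,\dots,v_i$ are determined by the sequence
$Xv_1,\dots,Xv_{i-1}$. Hence $X$ is determined by the sequence
$Xv_1,\dots,Xv_n$.

\item\label{pb} Let $0<i<n$. If $i$ is not a break, then $v_{i+1}=Xv_i$. If $i$
is a break, then $g_i\in V_{i+1}$.

\item\label{pc} We have $XV_{i-1}\subseteq V_i$ for $1\le i\le n$. Hence
$XV_i\subseteq V_i$ whenever $i$ is a break.
\end{enumerate}

\begin{lemma}[Basis Lemma]\label{basis}
If $a<b$ are breaks of $X$, then
$$\dim(V_b\cap V_b^\perp)\le b-a.$$
\end{lemma}

\begin{proof}
As $V_a$ has codimension $b-a$ in $V_b$, it suffices to show that
$U:=V_a\cap V_b^\perp$ is zero. By \ref{pc}, $X$ maps each of $V_a$ and $V_b$
into itself. Being symmetric, it also maps $V_b^\perp$ into itself. So
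$XU\subseteq U$.

Suppose that $U\ne\{0\}$, and let $h$ be the least index with $U\subseteq V_h$.
Then $1\le h\le a$, and $U$ contains a vector $w=v_h+u$ with $u\in V_{h-1}$.
Both $Xw$ and $Xu$ lie in $V_h$, hence so does $Xv_h$. Thus $h$ is a break, and
\ref{pb} gives $g_h\in V_{h+1}\subseteq V_b$. But $g_h\cdot w=1$, which
contradicts $w\in V_b^\perp$.
\end{proof}

\subsection{A count of commuting pairs}

Write $Z(X)$ for the set of symmetric matrices that commute with $X$. With
$O(n)$ in place of $3n$, the next lemma is contained in
\cite[Proposition~5.1]{Young}.

\begin{lemma}[Counting Lemma]\label{count}
We have
$$\sum_{X\text{ alternating}}|Z(X)|\le 2^{\binom n2+3n}.$$
\end{lemma}

\begin{proof}
Fix a set $B$ with $\{0,n\}\subseteq B\subseteq\{0,\dots,n\}$, and let $B^c$ be
its complement in $\{0,\dots,n\}$. We count the pairs $(X,S)$ with $X$
alternating, $B(X)=B$ and $S\in Z(X)$.

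\medskip
\noindent\textbf{Choosing $X$.} By \ref{pa}, we may reveal $Xv_1,\dots,Xv_n$
one at a time. Suppose that two alternating matrices $X,X'$ with break set $B$
give the same first $i-1$ terms. Then they share $v_1,\dots,v_i$ and agree on
$V_{i-1}$. The vector $(X-X')v_i$ is orthogonal to $V_{i-1}$ by
Observation~\ref{sym}, and to $v_i$ because $X-X'$ is alternating. So it lies
in $V_i^\perp$.

\begin{itemize}
\item If $i\notin B$, this leaves at most $2^{n-i}$ values for $Xv_i$.

\item If $i\in B$, then $(X-X')v_i$ also lies in $V_i$. By Lemma~\ref{basis},
this leaves at most $2^{i-a}$ values for $Xv_i$, where $a$ is the element of
$B$ preceding $i$.
\end{itemize}

\noindent The gaps $i-a$ add up to $n$, so the number of choices for $X$ is at
most
\begin{equation}\label{Xcount}
2^n\prod_{i\in B^c}2^{n-i}.
\end{equation}

\noindent\textbf{Choosing $S$.} Now fix $X$, and with it the basis. Let
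$0\le i<n$, and suppose that $S$ has been revealed on $V_i$.

\begin{itemize}
\item If $i\notin B$, then $Sv_{i+1}=SXv_i=XSv_i$ is already known.

\item If $i\in B$, then $Sv_{i+1}$ has at most $|V_i^\perp|=2^{n-i}$ values, by
Observation~\ref{sym}.
\end{itemize}

\noindent Therefore
\begin{equation}\label{Scount}
|Z(X)|\le\prod_{i\in B}2^{n-i}.
\end{equation}

The product of the bounds \eqref{Xcount} and \eqref{Scount} is
$$2^n\prod_{i=0}^n2^{n-i}=2^{\binom n2+2n},$$
whatever the set $B$. There are fewer than $2^n$ such sets, and the lemma
follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\one$ be the all-ones column vector. Every sign matrix can be written
uniquely as $M=\one\one^T-2A$, where $A$ has entries in $\{0,1\}$. Put
$d:=(A-A^T)\one$, an integer vector. On expanding, the equation $MM^T=M^TM+C$
becomes
\begin{equation}\label{eqA}
4(AA^T-A^TA)=C+2(d\one^T+\one d^T).
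\end{equation}
We sort the solutions $A$ of \eqref{eqA} into classes according to
$$X:=(A+A^T)\bmod 2\qquad\text{and}\qquad d\bmod 4.$$
The matrix $X$ is alternating. Since $d\equiv X\one\pmod 2$, at most $2^n$
classes have the same $X$.

Let $A$ and $A_0$ be solutions in the same class. The right-hand sides of their
equations \eqref{eqA} differ by $8$ times an integer matrix, so
$$AA^T-A^TA\equiv A_0A_0^T-A_0^TA_0\pmod 2.$$
Over $\F_2$ we have $A^T=A+X$ and $A_0^T=A_0+X$. Hence $A-A_0$ is symmetric
over $\F_2$, and the last congruence reads
$$AX-XA=A_0X-XA_0.$$
That is, $A-A_0\in Z(X)$. A matrix with entries in $\{0,1\}$ is determined by
its reduction modulo $2$, so the class of $A_0$ has at most $|Z(X)|$ members.

Summing over the classes, and using Lemma~\ref{count} and $n^2=2\binom n2+n$,
we obtain
\begin{align*}
\P(M_nM_n^T=M_n^TM_n+C)
&\le 2^{-n^2}\cdot 2^n\sum_{X\text{ alternating}}|Z(X)|\\
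&\le 2^{-n^2+\binom n2+4n}=2^{-\binom n2+3n}.
\end{align*}
This proves Theorem~\ref{main}. \qed

\begin{thebibliography}{9}

\bibitem{DV} A. Deneanu and V. Vu, Random matrices: Probability of normality,
{\em Adv. Math.} 346 (2019), 887--907; arXiv:1711.02842.

\bibitem{FF} W. Feit and N. J. Fine, Pairs of commuting matrices over a finite
field, {\em Duke Math. J.} 27 (1960), 91--94.

\bibitem{FJZ} A. Ferber, V. Jain and Y. Zhao, On the number of Hadamard
matrices via anti-concentration, arXiv:1808.07222 (2018).

\bibitem{Ptak} V. Pt\'ak, A remark on the Jordan normal form of matrices,
{\em Linear Algebra Appl.} 310 (2000), 5--7.

\bibitem{Young} C. Young, Sharp exponential asymptotics for normal sign
matrices, arXiv:2607.15294 (2026).

\end{thebibliography}

\end{document}
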